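# Moments of the octabasic Laguerre polynomials by induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Simion–Stanton formula for the moments of the octabasic Laguerre polynomials is proved by a short induction, with all ten parameters free. The same induction gives their Mahonian statistics as constant terms of an explicit product. No lattice paths, continued fractions, measures or basic hypergeometric series are used.

## 1. Introduction

Simion and Stanton [Si-St1], [Si-St2] showed that the moments of a family of Laguerre polynomials with eight bases count permutations by their runs and eight further statistics (Theorem 1). The standard proof has two parts. Moments are first written as sums over weighted Motzkin paths [Fl], [V]. The paths are then matched with permutations by a form of the Françon–Viennot bijection [F-V]; see [C-F] for a recent account. One must construct the bijection, invert it, and recover the weight of each step from the finished permutation.

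In §2 both parts are replaced by one identity. We allow a permutation to contain copies of a letter ∞. The statistics make sense for these words as they stand, and turning the largest integer into ∞ does not affect the smaller integers. This gives an expansion of $x^n$ in the orthogonal polynomials, and Theorem 1 is its coefficient of index zero. That section is the whole proof of the main theorem.

The other sections are applications. In §3 one divided difference gives the two main Mahonian theorems of [Si-St1] (Theorems 2 and 3), which were obtained there from two discrete measures. In §4 we prove Theorem 4, which was stated there without proof.

The four substitutions in §2 are those of Françon and Viennot, with ∞ in the role of an empty slot, and iterating them would recover their bijection. The saving comes from weighting the unfinished words, so that only one substitution ever has to be examined. Finding moments by expanding $x^n$ is classical; compare Gessel's argument in [C-J-W, §2]. Ding and Zeng [D-Z] interpret such expansions for other Laguerre families by partial permutations.

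Throughout, $[k]_{r,s}=\sum_{j=0}^{k-1}r^js^{k-1-j}$, $[k]_q=[k]_{q,1}$, and $n!_q=[1]_q\cdots[n]_q$.

## 2. The moments

The octabasic Laguerre polynomials are given by $p_{-1}=0$, $p_0=1$ and

$$
\begin{gathered}
p_{k+1}(x)=(x-b_k)p_k(x)-\lambda_kp_{k-1}(x),\\
b_k=a[k+1]_{r,s}+b[k]_{t,u},\qquad \lambda_k=ab[k]_{p,q}[k]_{v,w}.
\end{gathered}\tag{2.1}
$$

Their moments are $\mu_n=L(x^n)$, where $L$ is the linear functional with $L(1)=1$ and $L(p_k)=0$ for $k>0$. Each $\mu_n$ is a polynomial in the ten parameters, so we may treat these as indeterminates.

A *run* of a word is a maximal increasing block of adjacent letters, and $\operatorname{run}(\sigma)$ is the number of runs of $\sigma$. A letter alone in its run is a *singleton*. In a longer run the first letter is an *opener*, the last is a *closer*, and the others are *continuators*.

**Definition 1.** A run *spans* $i$ if it does not contain $i$ but contains both a smaller and a larger letter. Let $\operatorname{lsg}(i)$ and $\operatorname{rsg}(i)$ count the runs spanning $i$ which lie to its left and to its right. The *weight* of $i$ is

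$$
a\,p^{\operatorname{lsg}(i)}q^{\operatorname{rsg}(i)},\qquad
a\,r^{\operatorname{lsg}(i)}s^{\operatorname{rsg}(i)},\qquad
b\,t^{\operatorname{lsg}(i)}u^{\operatorname{rsg}(i)},\qquad
b\,v^{\operatorname{lsg}(i)}w^{\operatorname{rsg}(i)}
$$

for an opener, a singleton, a continuator and a closer, respectively. The weight $\operatorname{wt}$ of a word is the product of the weights of its integer letters.

For instance, in $47\,|\,3\,|\,158\,|\,26$ the letter 3 has weight $as^2$ and the letter 5 has weight $btu$. We write $\operatorname{lsg}(\mathrm{op})$ for the sum of $\operatorname{lsg}(i)$ over the openers of $\sigma$, and similarly for the seven other sums.

**Theorem 1** (Simion–Stanton). *For every $n\ge0$ we have $\mu_n=\sum_{\sigma\in S_n}\operatorname{wt}(\sigma)$. That is,*

$$
\begin{aligned}
\mu_n=\sum_{\sigma\in S_n}\;&a^{\operatorname{run}(\sigma)}b^{n-\operatorname{run}(\sigma)}\,
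p^{\operatorname{lsg}(\mathrm{op})}q^{\operatorname{rsg}(\mathrm{op})}\,
r^{\operatorname{lsg}(\mathrm{sing})}s^{\operatorname{rsg}(\mathrm{sing})}\\
&\times t^{\operatorname{lsg}(\mathrm{cont})}u^{\operatorname{rsg}(\mathrm{cont})}\,
v^{\operatorname{lsg}(\mathrm{clos})}w^{\operatorname{rsg}(\mathrm{clos})}.
\end{aligned}
$$

*Proof.* In terms of $P_k=p_k/(a^k[1]_{p,q}\cdots[k]_{p,q})$, with $P_{-1}=0$, the recurrence is

$$
xP_k=a[k+1]_{p,q}P_{k+1}+a[k+1]_{r,s}P_k+b[k]_{t,u}P_k+b[k]_{v,w}P_{k-1}.\tag{2.2}
$$

Let ∞ be a letter larger than every integer. Let $W_n$ consist of the words obtained from the words $\infty\sigma$, $\sigma\in S_n$, by writing an ∞ after each integer in some subset of $\{1,\dots,n\}$. Number the ∞'s of $\pi\in W_n$ from the left as $0,1,\dots,k(\pi)$. We claim that

$$
x^n=\sum_{\pi\in W_n}\operatorname{wt}(\pi)\,P_{k(\pi)}(x).\tag{2.3}
$$

Applying $L$ to (2.3) leaves only the words $\infty\sigma$. Since $\operatorname{wt}(\infty\sigma)=\operatorname{wt}(\sigma)$, this proves the theorem.

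For $n=0$ both sides of (2.3) are 1. Put $m=n+1$, and *contract* a word of $W_m$ to a word of $W_n$ by changing $m$ to ∞ and merging adjacent ∞'s. This preserves the weight of each $i\le n$. Indeed, the class of $i$ is decided by comparing $i$ with its neighbours, and the runs spanning $i$ correspond to the adjacent pairs $\alpha\beta$ with $\alpha<i<\beta$. Neither is affected when a block of letters larger than $i$ is replaced by one such letter.

Fix $\pi\in W_n$ and let $k=k(\pi)$. Each word $\pi'$ contracting to $\pi$ arises exactly once by replacing the ∞ numbered $j$ with one of the four blocks below. The last two rows omit $j=0$ because $\pi'$ must begin with ∞. The runs spanning $m$ correspond to the ∞'s of $\pi'$ which are neither initial nor directly after $m$, and this gives the weights.

| block | range | class of $m$ | weight of $m$ | $k(\pi')$ |
|---|---|---|---|---|
| $\infty\,m\,\infty$ | $0\le j\le k$ | opener | $a\,p^jq^{k-j}$ | $k+1$ |
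| $\infty\,m$ | $0\le j\le k$ | singleton | $a\,r^js^{k-j}$ | $k$ |
| $m\,\infty$ | $1\le j\le k$ | continuator | $b\,t^{j-1}u^{k-j}$ | $k$ |
| $m$ | $1\le j\le k$ | closer | $b\,v^{j-1}w^{k-j}$ | $k-1$ |

Summed over $j$, the four rows give the four terms of (2.2). Hence

$$
\sum_{\pi'}\operatorname{wt}(\pi')P_{k(\pi')}=x\operatorname{wt}(\pi)P_{k(\pi)},
$$

and (2.3) follows by induction. ∎

For example, $W_1=\{\infty1,\ \infty1\infty\}$, and (2.3) reads $x=a+aP_1(x)$. The words contracting to $\infty1\infty$ are

$$
\infty2\infty1\infty,\quad \infty1\infty2\infty,\quad \infty21\infty,\quad \infty1\infty2,\quad \infty12\infty,\quad \infty12,
$$

in which 2 has the weights $aq,\ ap,\ as,\ ar,\ b,\ b$.

## 3. The Mahonian specializations

From now on $n\ge1$, $p=r=t=v=q^2$ and $s=u=w=q$. Writing $\operatorname{lsg}(\sigma)$ and $\operatorname{rsg}(\sigma)$ for the sums over all letters, we have

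$$
\operatorname{wt}(\sigma)=a^{\operatorname{run}(\sigma)}b^{n-\operatorname{run}(\sigma)}q^{2\operatorname{lsg}(\sigma)+\operatorname{rsg}(\sigma)}.
$$

Put $\langle k\rangle=[k]_{q^2,q}$, and define

$$
\Delta f(z)=\frac{f(q^2z)-f(qz)}{(q^2-q)z},\qquad
G_n(z)=(az+b)\sum_{\pi\in W_n}\operatorname{wt}(\pi)z^{k(\pi)}.
$$

Thus $\Delta z^k=\langle k\rangle z^{k-1}$. By the table, passing from $W_n$ to $W_{n+1}$ replaces $z^k$ in the sum by

$$
(1+z)\bigl(a\langle k+1\rangle z^k+b\langle k\rangle z^{k-1}\bigr)=(1+z)\,\Delta\bigl((az+b)z^k\bigr).
$$

Therefore

$$
G_1=a(1+z)(az+b),\qquad G_{n+1}=(1+z)(az+b)\,\Delta G_n.\tag{3.1}
$$

Similar recurrences define the $q$-derivative polynomials of [J]. For two choices of $(a,b)$ the solution of (3.1) is a product.

**Proposition 1.** *Let $(a,b)$ be $(1,q)$ or $(q,1)$, and put $y=z/b$. Then*

$$
G_n=ab\;n!_q\,(1+y)(1+qy)\cdots(1+q^ny).
$$

*Proof.* In both cases $(1+z)(az+b)=b(1+y)(1+qy)$, which settles $n=1$. Taking out common factors gives

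$$
\Delta\prod_{i=0}^n(1+q^iy)
=\frac{(q^{n+2}-q)y}{(q^2-q)z}\prod_{i=2}^{n+1}(1+q^iy)
=\frac{[n+1]_q}{b}\prod_{i=2}^{n+1}(1+q^iy).
$$

Multiplication by $b(1+y)(1+qy)$ restores the two missing factors and completes the induction. ∎

Setting $z=0$ gives $\sum_{\sigma\in S_n}\operatorname{wt}(\sigma)=a\,n!_q$. The two choices of $(a,b)$ are the next two theorems of [Si-St1].

**Theorem 2.** $\displaystyle\sum_{\sigma\in S_n}q^{\,n-\operatorname{run}(\sigma)+2\operatorname{lsg}(\sigma)+\operatorname{rsg}(\sigma)}=n!_q.$

**Theorem 3.** $\displaystyle\sum_{\sigma\in S_n}q^{\operatorname{run}(\sigma)-1+2\operatorname{lsg}(\sigma)+\operatorname{rsg}(\sigma)}=n!_q.$

Up to reversal, the statistic of Theorem 2 is the statistic MAD, which is treated bijectively in [C-S-Z]; see also [deM-V]. For $(a,b)=(1,q)$, the coefficients of the product in Proposition 1 turn (2.3) into the known inversion formula for the little $q$-Laguerre polynomials [D-Z, §1].

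The infinitely many variants of these theorems follow as in [Si-St1]. By Theorem 1 the sum of the weights depends only on the $b_k$ and $\lambda_k$. These are unchanged if the two bases of any class are exchanged. They are also unchanged if the opener bases are multiplied, and the closer bases divided, by $q^\gamma$. So the coefficients 2 and 1 may be exchanged independently on each of the four classes. Any real $\gamma$ may then be added to both opener coefficients and subtracted from both closer coefficients.

## 4. The statistic of the "odd" polynomials

The last statistic of [Si-St1] gives a special role to the run containing 1, which we call the *low run*. Define $\operatorname{lsg}^*$ and $\operatorname{rsg}^*$ as in Definition 1, with one change. Among the letters outside it, the low run is deemed to span every opener and continuator, and no closer or singleton. Let $\operatorname{wt}^*$ be the resulting weight.

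Let $d$ be the last letter of the low run of $\sigma$, and consider the left-to-right minima of the part of $\sigma$ after $d$. If none is a singleton, put $\nu(\sigma)=0$. Otherwise let $c$ be the last one which is a singleton, and put

$$
\nu(\sigma)=2(d-c)-\#\{i:\ c<i<d,\ i\text{ lies to the left of }1\}.
$$

**Theorem 4.** *We have*

$$
\sum_{\sigma\in S_n}q^{\operatorname{run}(\sigma)-1+2\operatorname{lsg}^*(\sigma)+\operatorname{rsg}^*(\sigma)+\nu(\sigma)}=n!_q,
$$

*and the same holds with $n-\operatorname{run}(\sigma)$ in place of $\operatorname{run}(\sigma)-1$.*

*Proof.* Take $(a,b)$ as in Proposition 1. Let $V_n\subset W_n$ consist of the words whose low run ends in ∞, and in which no left-to-right minimum of the part after that ∞ is a singleton. Then $V_1=\{\infty1\infty\}$. The set $V_{n+1}$ arises from $V_n$ by the substitutions in the table, except that the ∞ of the low run may not be replaced by $m$ or by $\infty m$.

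In these words the low run spans every integer outside it, in the sense of Definition 1. So starring only divides the weight of each closer and singleton by $q$ or $q^2$, according as it lies to the left or right of 1. In particular contraction preserves the starred weights of $1,\dots,n$.

The first and third rows of the table keep their sums. The second and fourth each lose one choice of $j$ and one spanning run, so their sums become $a\langle k\rangle$ and $b\langle k-1\rangle$. Put $H_n=\sum_{\pi\in V_n}\operatorname{wt}^*(\pi)z^{k(\pi)-1}$. Then $H_1=a$, and passing from $H_n$ to $H_{n+1}$ replaces $z^{k-1}$ by

$$
a\langle k+1\rangle z^k+(a+b)\langle k\rangle z^{k-1}+b\langle k-1\rangle z^{k-2}
=\Delta\bigl((1+z)(az+b)z^{k-1}\bigr).
$$

Thus $(1+z)(az+b)H_n$ satisfies (3.1), and $H_n(0)=a\,n!_q$.

The words counted by $H_n(0)$ have the form $\pi=\infty AR\infty B$, where $R\infty$ is the low run. It suffices to match them with the permutations $\sigma\in S_n$ so that $\operatorname{wt}^*(\pi)=q^{\nu(\sigma)}\operatorname{wt}^*(\sigma)$.

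If $B$ is empty, or begins with a letter smaller than the last letter of $R$, put $\sigma=ARB$. This preserves $\operatorname{wt}^*$, and produces exactly once each permutation for which $c$ is undefined.

Otherwise write $B=cSCD$. Here $cS$ is the first run of $B$, and $C$ is the longest block following it whose letters all exceed $c$. The block $S$ is nonempty because $\pi\in V_n$; call its last letter $d$. Put

$$
\sigma=A\,RS\,C\,c\,D.
$$

(Moving $c$ past the larger letters is the operation of Foata and Strehl [F-S].) The low run of $\sigma$ is $RS$, and $c$ is the last singleton among the left-to-right minima after it. Conversely, each permutation for which $c$ is defined arises exactly once, by splitting its low run into the letters below $c$ and those above $c$.

The same integers begin runs in $\pi$ and in $\sigma$, so the factors $a$ and $b$ agree. In passing from $\pi$ to $\sigma$, the quantity $2\operatorname{lsg}^*(i)+\operatorname{rsg}^*(i)$ changes only for $c\le i<d$. If such an $i$ is in $cS$, it no longer counts the low run and loses 2. (No run of $C$ spans $c$, so the move of $c$ has no further effect.) Any other such $i$ no longer counts the run $cS$, and loses 1 if it is in $A$ and 2 otherwise. The total loss is $\nu(\sigma)$. ∎
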